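\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\PP{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Nodal Sets, Doubling Conditions and\\ Unique Continuation in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elliptic operators in divergence form whose coefficient matrix contains a scalar random factor, which may be arbitrarily close to $1$ in any $C^k$ norm. In the setting of stochastic homogenization we prove that, almost surely, every solution with doubling constant $N$ at the unit scale has doubling index $O((\log N)^{1+\tau})$ at all smaller scales and a nodal set of measure $O((\log N)^{1+\tau})$, for every $\tau>0$ and uniformly in $\e$. The exponent $1$ cannot be lowered. We also show that the same random factor restores unique continuation, from sets of positive measure, for an arbitrary bounded measurable elliptic matrix. The proofs compare the entropy of the space of solutions with the amount of noise that a rapidly decaying solution has to cancel.
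\end{abstract}

\section{\bf Introduction}

The subject of this paper is the growth and the zero sets of solutions of elliptic equations in random media. Let $d\ge 2$, $\e>0$ and
\begin{equation}
\mathcal{L}_\e=-\dv\big(A(x/\e)\nabla\big),\qquad A(y)=e^{\xi(y)}A_0(y),
\end{equation}
where $A_0$ is a measurable field of symmetric matrices and $\xi$ is a scalar random field independent of $A_0$. The first two of the following conditions are always in force. The other two are assumed only where stated.
\begin{itemize}
\item (ellipticity) For some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
\lambda I\le A_0(y)\le I\quad\text{for all } y\in\R^d.
\end{equation}
\item (noise) For some $\beta>0$ and $\kappa\in(0,1]$,
\begin{equation}\label{noise}
\xi(y)=\kappa\sum_{k\ge0}2^{-\beta k}\sum_{z\in\mathbb{Z}^d}\omega_{k,z}\,\psi(2^ky-z),
\end{equation}
where the $\omega_{k,z}$ are independent and uniform on $[0,1]$, and $\psi\in C_c^\infty((-1,1)^d)$ is nonnegative with $\sum_z\psi(\cdot-z)=1$.
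\item (stationarity)
\begin{equation}\label{stat}
A_0 \text{ is $\mathbb{Z}^d$-stationary and has a finite range of dependence.}
\end{equation}
\item (smoothness) For some constants $M_0$ and $\alpha_0\in(0,1]$,
\begin{equation}\label{hol}
|A_0(x)-A_0(y)|\le M_0|x-y|^{\alpha_0}\quad\text{for all }x,y\in\R^d.
\end{equation}
\end{itemize}
A deterministic periodic $A_0$ satisfies \eqref{stat}, and $\|\xi\|_{C^s}\le C\kappa$ for $s<\beta$. Thus $A$ may be an arbitrarily small $C^k$ perturbation of a periodic matrix. The choice $A_0=I$ gives an isotropic medium. We write $B(x,r)$ for open balls and $B_r=B(0,r)$.

\begin{thm}\label{T1}
Assume \eqref{ell}--\eqref{hol} with $\alpha_0=1$ and $\beta>1$. There is $\theta=\theta(d,\lambda,\beta)\in(0,1/2)$, and for each $\tau>0$ there are a constant $C$ and a random variable $\cX\ge1$ with all moments finite, such that almost surely the following holds. If $0<\e\le1$, $N>1$, and $u_\e\in H^1(B_1)$ is a nonzero weak solution of $\mathcal{L}_\e(u_\e)=0$ with
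\begin{equation}\label{hyp}
\int_{B_1}|u_\e|^2\,dx\le N\int_{B_\theta}|u_\e|^2\,dx,
\end{equation}
then
\begin{equation}\label{nod}
\mathcal{H}^{d-1}\{x\in B_\theta:\ u_\e(x)=0\}\le C(\cX+\log N)^{1+\tau}.
\end{equation}
\end{thm}

The variable $\cX$ does not depend on $\e$, $N$ or $u_\e$, so the solution may be chosen after the medium is known. The exponent in \eqref{nod} cannot be less than $1$: let $\e\to0$ with a homogeneous polynomial solution of the homogenized equation as boundary data.

For a fixed operator the nodal measure is $O(\log N)$ if the coefficients are analytic \cite{DF,Lin}, and $O((\log N)^C)$ if they are Lipschitz \cite{Lo,GR}. The eigenfunctions recently constructed in \cite{OA} show, after the usual lifting, that a bound $O((\log N)^{1+\tau})$ with $\tau$ small fails for some smooth operators. Bounds uniform in $\e$ were first obtained by Lin and Shen \cite{LS}, for periodic Lipschitz coefficients and with an unspecified constant $C(N)$. Kenig, Zhu and Zhuge \cite{KZZ} obtained $\exp(CN^{C})$ for $d\ge3$ and $\exp(C(\log N)^2)$ for $d=2$. We are not aware of an earlier uniform nodal bound for random coefficients.

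As in \cite{LS}, the nodal estimate rests on a doubling condition at all scales. For this we need only H\"older continuity.

\begin{thm}\label{T2}
Assume \eqref{ell}--\eqref{hol}. There is $\theta=\theta(d,\lambda,\beta)\in(0,1/2)$, and for each $\tau>0$ there are $C,c>0$ and a random variable $\cX\ge1$ with $\PP(\cX>t)\le C\exp(-t^c)$, such that almost surely the following holds. If $0<\e\le1$ and $u_\e$ is a weak solution of $\mathcal{L}_\e(u_\e)=0$ in $B_1$ satisfying \eqref{hyp}, then
\begin{equation}
\int_{B_{2r}}|u_\e|^2\,dx\le\exp\big(C(\cX+\log N)^{1+\tau}\big)\int_{B_r}|u_\e|^2\,dx\quad\text{for all }0<r\le\theta.
\end{equation}
\end{thm}

For a fixed Lipschitz operator the doubling constant is $N^C$ \cite{GL}. For periodic Lipschitz coefficients and $d\ge3$, the constant of \cite{LS} was made explicit in \cite{KZZ} and improved to $\exp(N^{C\log\log N})$ by Armstrong, Kuusi and Smart \cite{AKS}. Essentially all of this loss occurs at scales below $\e\log N$, and \cite{AKS} singles out the behavior at these scales as the main open question. The estimate hoped for in \cite{KZZ} is $N^{C(\log\log N)^p}$. Theorem \ref{T2} shows that after an arbitrarily small random perturbation almost nothing is lost at these scales.

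Our method does not use a frequency function, and its core needs no continuity of $A_0$.

\begin{thm}\label{T3}
Let $A_0$ be any measurable symmetric matrix satisfying \eqref{ell}, and let $\xi$ be given by \eqref{noise}. Almost surely, for every connected open set $U\subset\R^d$, every weak solution of $\dv(e^\xi A_0\nabla u)=0$ in $U$ that vanishes on a set of positive measure vanishes identically. If $A_0$ also satisfies \eqref{hol}, then almost surely no nonzero solution vanishes to infinite order at a point of $U$.
\end{thm}

For $d\ge3$, unique continuation can fail for coefficients that are H\"older continuous of any order less than one \cite{Pl,Mi}. The deterministic threshold for general matrices is essentially log-Lipschitz continuity \cite{Je}. By Theorem \ref{T3}, every counterexample, however rough, is destroyed by multiplying the matrix by a $C^k$ function close to $1$.

All three theorems follow from an entropy estimate, Theorem \ref{key}. The idea is as follows. Fix the boundary data. If $|u|\ge t$ on a set $E$, the noise in $E$ produces a random field of size about $t$, up to a polynomial factor. For $|u|$ to be far below $t$ on a set $F$, every mode that is transmitted from $E$ to $F$ must be cancelled by accident. If the binary digits of the noise are revealed in an order dictated by the solution, the probabilities of these accidents at different levels $t$ multiply. On the other hand, only $\exp(Cm^d)$ boundary data can be distinguished at precision $e^{-m}$. This limits the number of accidents for all solutions at once. The combination of a net of solutions with anti-concentration was used for unique continuation by Ding and Smart \cite{DS}, for random potentials on $\mathbb{Z}^2$.

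The noise at small scales is essential to our argument. We prove nothing for $\kappa=0$, and we do not reach $\tau=0$.

Section 2 collects what we need from homogenization, and Section 3 proves the entropy estimate. Theorems \ref{T3}, \ref{T2} and \ref{T1} are proved in Sections 4, 5 and 6, respectively.

From now on a \emph{solution} is a real weak solution of $\dv(A^\e\nabla u)=0$, where $A^\e(x)=A(y_0+x/\e)$. All estimates are uniform in $y_0\in\R^d$, so they may be translated and rescaled. We put $M(x,r)=\sup_{B(x,r)}|u|$. Constants $C,c>0$ may depend on $d$ and on the data in the conditions being assumed, and in Sections 5 and 6 also on $\tau$ and other fixed parameters. We freely use the maximum principle, Caccioppoli's inequality, the De Giorgi--Nash estimate, whose exponent is denoted by $\alpha$, and the Green function bounds of \cite{LSW}. The probability space is taken to be complete, so that the exceptional sets, which are projections of Borel sets, are measurable.

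\section{\bf Harmonic approximation}

For a ball $B$ of radius $s$, let $G_B$ and $G_B^H$ be the Dirichlet Green operators of $A^\e$ and of a constant symmetric matrix $H$ with the same ellipticity bounds. We call $B$ \emph{$\delta$-good} (with matrix $H$) if
\[
\|G_B-G_B^H\|_{L^2(B)\to L^2(B)}\le\delta s^2 .
\]
If $|A^\e-H|\le\delta$ in $B$, then $B$ is $C\delta$-good by the energy estimate. Hence under \eqref{hol} every ball of radius $s\le\e$ is $C(s/\e)^c$-good. Large balls are good by homogenization.

\begin{lemma}\label{hom}
Assume \eqref{stat}, let $\e=1$, and let $\widehat A$ be the homogenized matrix. There is $\gamma\in(0,1)$ such that for all $x\in\R^d$ and $s\ge1$, outside an event of probability $C\exp(-s^{5/4})$, every ball $B(y,r)$ with $|y-x|\le ds$ and $s/2\le r\le s$ is $r^{-\gamma}$-good with matrix $\widehat A$.
\end{lemma}

\begin{proof}
Take a ball with integer center and integer radius $r$, and rescale it to the unit ball $B$. We keep the letter $A$ for the rescaled matrix. Let $\phi_i\in H_0^1(B)$ be such that $x_i+\phi_i$ is a solution. By \cite[Theorem 2.18]{AKM}, applied with affine boundary data,
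\[
\|\phi_i\|_{L^2(B)}+\|A(e_i+\nabla\phi_i)-\widehat Ae_i\|_{H^{-1}(B)}\le Cr^{-c}
\]
outside an event of probability $C\exp(-cr^{3/2})$. Let $\|g\|_{L^2}=1$ and $v=G_B^{\widehat A}g\in H^2(B)$. For $\eta\in(0,1)$, cutting off and mollifying $\nabla v$ gives $\Phi\in C_c^\infty(B;\R^d)$ with $\|\Phi-\nabla v\|_{L^2}\le C\eta^{1/2}$ and $\|\Phi\|_{C^2}\le C\eta^{-C}$. For $w=v+\sum_i\phi_i\Phi_i$ we have
\[
A\nabla w-\widehat A\nabla v=(A-\widehat A)(\nabla v-\Phi)+\sum_i\big(A(e_i+\nabla\phi_i)-\widehat Ae_i\big)\Phi_i+\sum_i\phi_iA\nabla\Phi_i .
\]
The fields $A(e_i+\nabla\phi_i)-\widehat Ae_i$ are divergence free, so the divergence of the right side is $O(\eta^{1/2}+r^{-c}\eta^{-C})$ in $H^{-1}(B)$. Taking for $\eta$ a small power of $1/r$ gives $\|G_Bg-v\|_{L^2}\le Cr^{-c}$.

An arbitrary ball of large radius $r$ contains a ball with integer center and integer radius at least $r-C$. By the boundary H\"older estimate and the maximum principle, their Green operators differ by at most $Cr^{2-\alpha}$ on $L^\infty$, and hence, by symmetry, on $L^2$. A union bound completes the proof.
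\end{proof}

\begin{lemma}\label{app}
Let $u$ be a solution in a $\delta$-good ball $B(x,s)$, $\delta\le1$. There is an $H$-harmonic function $w$ in $B(x,s/2)$ with
\[
\|u-w\|_{L^2(B(x,s/2))}\le C\delta\|u\|_{L^2(B(x,s))},\qquad\sup_{B(x,s/4)}|u-w|\le C\delta^cM(x,s).
\]
\end{lemma}

\begin{proof}
Let the ball be $B_1$. For $\varphi\in C_c^\infty(B_{1/2})$ put $g=-\dv(H\nabla\varphi)$ and $v=G_{B_1}g$. In $B_1\setminus \overline{B}_{1/2}$ the function $v$ is a solution with $L^2$ norm at most $\delta\|g\|_{L^2}$. If $\chi\in C_c^\infty(B_{7/8})$ equals $1$ in $B_{5/8}$, then by Caccioppoli's inequality
\[
\Big|\int ug\Big|=\Big|\int A^\e\nabla\chi\cdot(u\nabla v-v\nabla u)\Big|\le C\delta\|u\|_{L^2(B_1)}\|g\|_{L^2}.
\]
The orthogonal complement of these $g$ in $L^2(B_{1/2})$ consists of the $H$-harmonic functions. This gives the first estimate. The second follows by interpolation with the H\"older estimate.
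\end{proof}

Fix a large constant $\Lambda=\Lambda(d,\lambda,\beta)$ and define the doubling index
\[
D(x,r)=\log\frac{M(x,\Lambda r)}{M(x,r)} .
\]
Since $\Lambda$ is large, the H\"older estimate gives $D(x,r)\ge1$ if $u$ has a zero in $B(x,r)$.

\begin{lemma}\label{mon}
There are $t_0,C_1\ge1$ with the following property. Let $t\in\mathbb{N}+\frac12$, $t\ge t_0$, $0<r\le r'$, and let $u$ be a solution in $B(x,\Lambda r')$. Suppose that the balls $B(y,|y-x|/t)$ with $r/2\le|y-x|\le\Lambda r'/2$ are $t^{-3}$-good with a common matrix $H$. If $D(x,r')\le t$, then $D(x,r)\le C_1t$.
\end{lemma}

\begin{proof}
Let $x=0$ and $\|f\|_*^2=\int f^2\,|H^{-1/2}y|^{-2t-d}\,dy$. We use the classical Carleman estimate
\[
\|f\|_*\le C\big\||y|^2\dv(H\nabla f)\big\|_*,\qquad f\in C_c^\infty(\R^d\setminus\{0\}).
\]
Indeed, for $H=I$, in logarithmic polar coordinates and on spherical harmonics of degree $j$, the conjugated operator has the symbol $(i\zeta+t-j)(i\zeta+t+j+d-2)$, of modulus at least $1/4$.

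Cover $U=\{r/2\le|y|\le\Lambda r'/2\}$ by balls $B(y_i,s_i/8)$, with $y_i\in U$ and $s_i=|y_i|/t$, so that the balls $B(y_i,s_i)$ have bounded overlap. Let $\chi_i\in C_c^\infty(B(y_i,s_i/4))$ be a standard partition of unity on $U$. Put $w=\sum\chi_iw_i$, with $w_i$ from Lemma \ref{app}. The weight is comparable to a constant on each $B(y_i,s_i)$. Interior estimates for the harmonic differences $w_i-w_{i'}$ give
\[
t^2\|(u-w)1_U\|_*+\big\||y|^2\dv(H\nabla w)1_U\big\|_*\le Ct^{-1}\|u1_{U'}\|_*,\qquad U'=\bigcup_iB(y_i,s_i).
\]
Let $\phi(s)=s^{-t}M(0,s)$. The contributions of $U'\setminus U$ to the norms of $u$ and of $|y|^2\dv(H\nabla w)$ are at most $C^t(\phi(r)+\phi(\Lambda r'))$. For $t\ge t_0$ the Carleman estimate therefore gives the same bound for $\|u1_U\|_*$. By local boundedness and the maximum principle,
\[
\phi(s)\le C^t\big(\phi(r)+\phi(\Lambda r')\big)\quad\text{for }r\le s\le\Lambda r',
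\]
with $C$ independent of $\Lambda$. The hypothesis gives $\phi(r')\ge(\Lambda/e)^t\phi(\Lambda r')\ge2C^t\phi(\Lambda r')$. Taking $s=r'$ we obtain $\phi(\Lambda r')\le\phi(r)$. Now take $s=\Lambda r$.
\end{proof}

\section{\bf An entropy estimate}

In this section and the next, $A_0$ is only measurable. Let $Q=(-r_Q,r_Q)^d$, where $r_Q\le1/(100d)$ is a power of $2$. The largest such cube is denoted by $Q_0$, and we assume $\Lambda$ so large that $B_{1/\Lambda}\subset\frac12Q_0$. Put
\[
r_0=dr_Q,\qquad T=\tfrac12\log\frac1{4r_0},\qquad\Omega=B_{2\sqrt{r_0}},\qquad G=G_\Omega .
\]
Let $b$ be a power of $2$, small in terms of $Q$, and let $\ell=K\log(1/b)$ for a large constant $K$. In these two sections $C$, $c$ and $K$ do not depend on $Q$.

Divide $Q$ into cubes $q$ of side $b$, which we call \emph{cells}. For a solution $u$ in $B_1$ with $|u|\le1$, define $h:Q\to[0,\infty]$ and two families of subsets of $Q$ by
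\[
h=-\log\sup_{3q}|u|\ \text{ on }q,\qquad E_j=\{h\le j\ell\},\qquad F_j=\{h>(j+3)\ell\}.
\]
Let $\cR_j$ be the largest dimension of a linear space of functions $g$, constant on cells and supported in $F_j$, all of which satisfy
\begin{equation}\label{rank}
\sup\big\{|Gg(y)|:\ y\in\Omega,\ |u(y)|\ge e^{-j\ell}\big\}\ge b^{2d}\|g\|_{L^2}.
\end{equation}
Thus $\cR_j$ counts the modes transmitted between $E_j$ and $F_j$. This section is devoted to the following estimate.

\begin{thm}\label{key}
There are constants $K$ and $C_0$, and for each $Q$ a constant $C_Q$, with the following property. Let $b\le1/C_Q$, $b\le\e\le1/b$ and $C_Q\ell\le m\le1/b$. Outside an event of probability $\exp(-T^{1-d}m^d)$, every solution in $B_1$ with $|u|\le1$ satisfies
\begin{equation}\label{ent}
\sum_{0\le j\le m/\ell}\cR_j\le C_0\,T^{1-d}\,\frac{m^d}{\ell}.
\end{equation}
\end{thm}

We first count the boundary data. The proof adapts P.~Li's dimension estimate \cite{Li}.

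\begin{lemma}\label{net}
Let $U_t=\{x:|\log(|x|/r)|<t\}$, $T\ge1/2$ and $m\ge C(T)$. The space of bounded solutions in $U_T$ has a subspace of codimension at most $C(m/T)^{d-1}$ on which $\sup_{\partial B_r}|u|\le e^{-m}\sup_{U_T}|u|$. The set of solutions in $U_T$ with $|u|\le1$ has a subset with at most $\exp(CT^{1-d}m^d)$ elements that is $e^{-m}$-dense in it for the supremum norm on $\partial B_r$.
\end{lemma}

\begin{proof}
We use the measure $|x|^{-d}dx$ and assume that $m$ is an integer. The restriction map from $L^2(U_T)$ to $L^2(U_{T/2})$ is compact on solutions. Let $V$ be the span of its singular vectors with singular values at least $e^{-2m}$, and $k=\dim V$. The Gram determinants $\Delta(t)$ in $L^2(U_t)$ of a basis of $V$ satisfy $\Delta(T)\le e^{4mk}\Delta(T/2)$. Hence $\Delta(t+\eta)\le e^{4k}\Delta(t)$ for $\eta=T/(2m)$ and some $t\in[T/2,T-\eta]$.

Let $\{u_i\}$ be a basis of $V$ that is orthonormal in $L^2(U_{t+\eta})$. The inequality of arithmetic and geometric means gives $\sum_i\|u_i\|_{L^2(U_t)}^2\ge e^{-4}k$. On the other hand, $\sum_iu_i(x)^2$ is the maximum of $u(x)^2$ over unit vectors $u\in V$. By local boundedness it is at most $C\min(1,\,t+\eta-|\log(|x|/r)|)^{-d}$. Integration over $U_t$ yields
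\[
k\le C(T+\eta^{1-d})\le C(m/T)^{d-1}.
\]
On $V^\perp$ we have $\sup_{\partial B_r}|u|\le Ce^{-2m}\|u\|_{L^2(U_T)}$, which proves the first assertion. For the second, cover a ball of radius $C(T)$ in $V$ by $e^{Cmk}$ sets of diameter $e^{-2m}$. For each of them pick, if there is one, a solution with $|u|\le1$ whose projection lies in it.
\end{proof}

We use one generation of the series \eqref{noise}. For a large constant $K_1$, choose $k\ge0$ with $a=2^{-k}\e\in(b^{K_1}/2,b^{K_1}]$. In the variable $x$, the bumps of this generation are $\psi_i(x)=\psi((x-x_i)/a)$, where $x_i$ runs over a translate of $a\mathbb{Z}^d$. We keep only the indices with $x_i\in B_{2r_0}$; there are at most $a^{-d}$ of them. Let $W_i(u)$ be the supremum of $|u|$ over $x_i+(-2a,2a)^d$.

The next lemma shows that every transmitted mode is sensitive to the noise.

\begin{lemma}\label{sens}
Let $u$ be a solution in $B_1$ with $|u|\le1$, and let $e^{-1/b}\le t\le1$. Let $v=Gg$, where $g$ is supported in $Q$ and constant on cells, $\|g\|_{L^2}=1$, and $|u|<t/2$ on the support of $g$. Suppose that $|v|\le b^{3d}$ in $\Omega\setminus B_{2r_0}$, and that $|v|\ge b^{2d}/2$ at some point where $|u|\ge t$. If $K_1$ is large, then for some $i$,
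\begin{equation}\label{s1}
\Big|\int\psi_i\,A^\e\nabla u\cdot\nabla v\Big|\ge a^{d+1}\big(W_i(u)+t\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{s1} fails for all $i$. Let $V(s)$ be the larger of $b^{3d}$ and $\sup_{\Omega\cap\{|u|\ge s\}}|v|$. We claim that
\begin{equation}\label{s2}
V(s)\le V(2s)+2b^{3d}\quad\text{for }t\le s\le1 .
\end{equation}
Since $V(s)=b^{3d}$ for $s>1$, at most $2/b$ applications of \eqref{s2} give $V(t)\le5b^{3d-1}$, a contradiction.

We have $|g|\le b^{-d/2}$, so $\|v\|_{C^\alpha(\overline\Omega)}\le b^{-d}$. Also $\|\nabla v\|_{L^2}\le C$. Put $V'=V(2s)+b^{3d}$, $\eta=b^{4d/\alpha}$, and
\[
f_1=(u-s/2)_+,\qquad f_2=(v-V')_+,\qquad f=f_1f_2 .
\]
If $f(x)>0$, then $x\in B_{2r_0}$ and $v>V(2s)$ in $B(x,\eta)$. Therefore $|u|<2s$ in $B(x,\eta)$. It follows that $\|f\|_{C^\alpha}\le sb^{-C}$, and that the $L^2$ norm of $\nabla u$ over the $\eta/2$-neighborhood of $\{f>0\}$ is at most $sb^{-C}$.

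Test the equation for $u$ with $f_2f$ and the equation for $v$ with $f_1f$. Since $gf_1=0$, the sum of the two identities is
\[
\int A^\e\nabla f\cdot\nabla f=-2\int f\,A^\e\nabla u\cdot\nabla v .
\]
On the right we replace $f$ by $\sum_if(x_i)\psi_i$, at the cost of an error $s^2b^{-C}a^\alpha$. If $f(x_i)\neq0$, then $W_i(u)\le2s$. As \eqref{s1} fails, we obtain
\[
\int|\nabla f|^2\le s^2b^{-C}(a^\alpha+a),
\]
with $C$ independent of $K_1$. For $K_1$ large, Poincar\'e's inequality and the H\"older bound for $f$ give $f\le sb^{3d}/2$. Hence $v\le V'+b^{3d}$ wherever $u\ge s$. Changing the signs of $u$ and $v$ gives \eqref{s2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
Condition on $A_0$ and on all the $\omega_{k,z}$ except the coefficients of the $\psi_i$. Then
\[
A^\e=A_X=\exp\Big(\sum_iX_i\psi_i\Big)A',
\]
where $A'$ is fixed and $X=(X_i)$ is uniformly distributed in a cube of side $\kappa(a/\e)^\beta$. We choose $K$ so large that
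\[
\sigma:=e^{-\ell}\le\min\big(a^{16d},\ \kappa(a/\e)^\beta\big),
\]
and we put $t_j=\sigma^j$. In the annulus $\{4r_0<|x|<1\}$ the matrix does not depend on $X$. Apply Lemma \ref{net} there, with $2m$ in place of $m$. It gives a set $\mathcal{N}$, independent of $X$, of at most $\exp(CT^{1-d}m^d)$ Dirichlet data on $\partial\Omega$, bounded by $1$, such that every solution in $B_1$ with $|u|\le1$ is within $e^{-2m}$ of one of them on $\partial\Omega$. In Steps 1--3 we fix a datum in $\mathcal{N}$. We write $u_X$ for the corresponding solution in $\Omega$, and $G_X$ for the Green operator.

\medskip\noindent{\bf Step 1. Dependence on $X$.}
Let $[X,Y]=\max_i|X_i-Y_i|\,W_i(u_Y)$. We have $u_X-u_Y=G_X\dv((A_X-A_Y)\nabla u_Y)$. By the Caccioppoli and H\"older estimates,
\[
\|\psi_i\nabla u_Y\|_{L^2}\le CW_i(u_Y),\qquad\|\psi_i\nabla u_Y\|_{L^2(B(x,s))}\le CW_i(u_Y)\,s^{d/2-1}(s/a)^\alpha .
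\]
The gradient of the Green function with pole $x$ has norm at most $Cs^{1-d/2}\log(2/s)$ in $L^2(\Omega\cap B(x,s)\setminus B(x,s/2))$. Summing over dyadic $s\le1$ and over $i$, and using also the energy estimate, we get
\begin{equation}\label{p1}
\|u_X-u_Y\|_{L^\infty}+\|\nabla(u_X-u_Y)\|_{L^2}\le a^{-2d}[X,Y].
\end{equation}
Since also $u_X-u_Y=G_Y\dv((A_X-A_Y)\nabla u_X)$, it follows that
\begin{equation}\label{p2}
\Big\|u_X-u_Y-\sum_i(X_i-Y_i)\,G_Y\dv(\psi_iA_Y\nabla u_Y)\Big\|_{L^2}\le Ca^{-2d}\,|X-Y|_\infty\,[X,Y].
\end{equation}

\medskip\noindent{\bf Step 2. Revealing the noise.}
We construct nested finite partitions $\mathcal{P}_j$, $j\ge0$, of the parameter cube into boxes, such that the side lengths $l_i$ of each $I\in\mathcal{P}_j$ satisfy
\begin{equation}\label{box}
\tfrac14t_{j+2}\le l_i\big(W_i(u_X)+t_j\big)\le2t_{j+2}\quad\text{for all $i$ and all }X\in I.
\end{equation}
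For $\mathcal{P}_0$, bisect all sides until they are at most $t_2$. Suppose that $I\in\mathcal{P}_j$ satisfies \eqref{box}, and let $Y$ be its center. By \eqref{p1},
\begin{equation}\label{close}
\|u_X-u_Y\|_{L^\infty}+\|\nabla(u_X-u_Y)\|_{L^2}\le2a^{-2d}t_{j+2}\le\tfrac14t_{j+1}\quad\text{for }X\in I .
\end{equation}
Bisect the $i$th side of $I$ until it is at most $t_{j+3}/(W_i(u_Y)+t_{j+1})$. The resulting boxes form $\mathcal{P}_{j+1}$. By \eqref{close}, they satisfy the upper bound in \eqref{box} with $j+1$ in place of $j$, and also the lower bound for the sides that were bisected. For the other sides the lower bound is inherited, since $t/(W+t)$ is nondecreasing in $t$.

Let $Y^j$ be the center of the box of $\mathcal{P}_j$ containing $X$. Given $Y^j$, the variables $\zeta_i=(X_i-Y_i^j)/l_i$ are independent and uniform on $[-\frac12,\frac12]$. Note that $l_i\le2\sigma^2$.

\medskip\noindent{\bf Step 3. Anti-concentration.}
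For a cell $q$ let $e_q=b^{-d/2}1_q$. With $Y=Y^j$, define a matrix $S^j$ by
\[
S^j_{qi}=\frac{l_i}{t_{j+2}}\int e_q\,G_Y\dv(\psi_iA_Y\nabla u_Y)=-\frac{l_i}{t_{j+2}}\int\psi_iA_Y\nabla u_Y\cdot\nabla G_Ye_q .
\]
Call $q$ \emph{quiet} at stage $j$ if $\sup_q|u_{Y^{j+2}}|\le2t_{j+3}$. Let $k_j\ge0$ be the largest $k$ such that $S^j$ has a $k\times k$ minor of modulus at least $\sigma^{k/4}$ all of whose rows are quiet. It is determined by $Y^{j+2}$.

If $q$ is quiet, then $|u_X|\le3t_{j+3}$ on $q$ by \eqref{close}, and \eqref{p2} gives
\[
\Big|(S^j\zeta)_q+t_{j+2}^{-1}\int e_qu_{Y^j}\Big|\le4\sigma .
\]
Fix $Y^j$ and a $k\times k$ minor of modulus at least $\sigma^{k/4}$. Conditioning on the $\zeta_i$ outside its columns, we see that all its rows are quiet with probability at most $(8\sigma)^k\sigma^{-k/4}$. There are at most $a^{-2dk}$ minors of size $k$. Hence
\[
\PP(k_j=k\mid Y^j)\le\sigma^{k/2},\qquad\mathbb{E}\big[e^{\ell k_j/4}\mid Y^j\big]\le2 .
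\]
Use this successively for even $j$ and for odd $j$, and apply the Cauchy--Schwarz inequality. This gives $\mathbb{E}\exp(\frac\ell8\sum_{j\le m/\ell}k_j)\le2^{m/\ell+1}$. By Chebyshev's inequality and a union bound, outside an event of probability $\exp(-T^{1-d}m^d)$,
\begin{equation}\label{sumk}
\sum_{j\le m/\ell}k_j\le CT^{1-d}m^d/\ell\quad\text{for every datum in }\mathcal{N}.
\end{equation}

\medskip\noindent{\bf Step 4. Comparison of $\cR_j$ with $k_j$.}
Let $u$ be a solution in $B_1$ with $|u|\le1$. Choose a datum in $\mathcal{N}$ with $|u-u_X|\le e^{-2m}$ in $\Omega$. Let $j\le m/\ell$, so that $e^{-2m}\le t_{j+4}$. By \eqref{close}, all cells in $F_j$ are quiet at stage $j$.

Take a space of dimension $\cR_j$ as in \eqref{rank}, and apply Lemma \ref{net} to $Gg$ in $\{r_0<|x|<4r_0\}$. We find a subspace of dimension $k\ge\cR_j-C\ell^{d-1}$ on which $|Gg|\le b^{3d}\|g\|_{L^2}$ on $\partial B_{2r_0}$, and hence in $\Omega\setminus B_{2r_0}$. For a unit vector $g=\sum g_qe_q$ in this subspace, Lemma \ref{sens} gives \eqref{s1} with $t=t_j$ for some $i$. Replacing $A^\e,u,G$ by $A_Y,u_Y,G_Y$, where $Y=Y^j$, changes the integral in \eqref{s1} by at most $C(\sigma^2W_i(u)+t_{j+1})$. By \eqref{box} we conclude that
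\[
\Big|\sum_qg_qS^j_{qi}\Big|\ge\tfrac18a^{d+1}\ge a^{2d}.
\]
So the submatrix of $S^j$ formed by the quiet rows has at least $k$ singular values not less than $a^{2d}$. By the Cauchy--Binet formula, the squares of its $k\times k$ minors add up to at least $a^{4dk}$. One of these minors has modulus at least $a^{3dk}\ge\sigma^{k/4}$. Thus $\cR_j\le k_j+C\ell^{d-1}$, and \eqref{ent} follows from \eqref{sumk} because $m\ge C_Q\ell$.
\end{proof}

\section{\bf Level sets and unique continuation}

We now bound $\cR_j$ from below. The lemmas of this section are deterministic. Balls $B(x_i,\rho_i)$ are called \emph{$L$-separated} if the balls $B(x_i,L\rho_i)$ are disjoint and contained in $\Omega$.

\begin{lemma}\label{R1}
There is a constant $L$ such that if each of $k$ $L$-separated balls, of radii $\rho_i\ge b$, meets both $E_j$ and $F_j$, then $\cR_j\ge k$.
\end{lemma}

\begin{proof}
The ball $B^i=B(x_i,4\sqrt d\rho_i)$ contains a cell $q_i\subset F_j$ and a point $y_i$ with $|u(y_i)|\ge e^{-j\ell}$. For $z\in\R^k$ let $g=\sum z_ib^{-d}1_{q_i}$. Write
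\[
Gg=v_0+\sum_iz_iv_i,\qquad v_i=G_{B(x_i,L\rho_i)}(b^{-d}1_{q_i}).
\]
Then $v_i(y_i)\ge c\rho_i^{2-d}$, with $c$ independent of $L$. The function $v_0$ is a solution in each $B(x_i,L\rho_i)$. Therefore $\int gv_0=\int A^\e\nabla v_0\cdot\nabla v_0$, and the oscillation of $v_0$ on $B^i$ is at most $CL^{-\alpha}\rho_i^{1-d/2}\|\nabla v_0\|_{L^2(B(x_i,L\rho_i))}$. For $L$ large we obtain
\[
\sum_iz_i\,Gg(y_i)\ge c\sum_iz_i^2\rho_i^{2-d}+c\|\nabla v_0\|_{L^2}^2-\sum_i|z_i|\operatorname*{osc}_{B^i}v_0\ge c|z|^2 .
\]
Since $k\le b^{-d}$ and $\|g\|_{L^2}=b^{-d/2}|z|$, this gives $\max_i|Gg(y_i)|\ge cb^d\|g\|_{L^2}$.
\end{proof}

\begin{cor}\label{count}
Suppose that \eqref{ent} holds. Consider a family of balls of a common radius $\rho\ge b$ whose centers are $c\rho$-separated. If each contains points $x,x'\in Q$ with $h(x)\le m-\ell$ and $h(x')>h(x)+4\ell$, then the family has at most $Cm^d$ members.
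\end{cor}

\begin{proof}
We may assume that $\rho$ is small in terms of $Q$. Pass to an $L$-separated subfamily containing a fixed fraction of the balls, sort it by $j=\lceil h(x)/\ell\rceil$, and use Lemma \ref{R1}.
\end{proof}

A good ball transmits many modes rather than one. To see this we use the Remez inequality \cite{BG}: if $E$ is a subset of a ball $B$ with $|E|\ge c_0|B|$, then $\sup_B|\pi|\le C(c_0)^k(\fint_E\pi^2)^{1/2}$ for all polynomials $\pi$ of degree at most $k$.

\begin{lemma}\label{multi}
Let $E,F\subset B_1$ have measure at least $c_0$, and let $\Gamma$ be the fundamental solution for a constant matrix $H$ as in Section 2. There is $C_*=C_*(c_0)\ge2$ such that for each integer $k\ge1$ there is a subspace of $L^2(F)$, of dimension at least $ck^{d-1}$, whose elements are orthogonal to the polynomials of degree less than $k$ and satisfy
\[
\inf_{z\in\R}\|\Gamma*g-z\|_{L^2(E)}\ge C_*^{-k}\|g\|_{L^2}.
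\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. The constants below depend on $c_0$ but not on $\eta$. After an affine change of variables we may assume that $H=I$ and $|F\cap B_\eta|\ge c|B_\eta|$. The set $E'=E\setminus B_c$ has measure at least $c$.

Let $\pi=\sum_{j=k}^{2k}\pi_j$, where $\pi_j$ is a homogeneous harmonic polynomial of degree $j$, and normalize $\|\pi\|_{L^2(\partial B_1)}=1$. Put $V=\sum_j|x|^{2-d-2j}\pi_j$. The function $|x|^{d-2+4k}V$ is a polynomial of degree at most $4k$ that equals $\pi$ on $\partial B_1$. By the Remez inequality, $\|V\|_{L^2(E')}\ge C^{-k}$.

Outside $B_\eta$, $V$ is the potential of the density $\sum_j(2j+d-2)\eta^{1-d-2j}\pi_j$ on $\partial B_\eta$. This measure has total variation at most $C^k\eta^{-2k}$ and annihilates the polynomials of degree less than $k$. Let $g$ be the product of $1_{F\cap B_\eta}$ with the polynomial of degree at most $4k$ for which $g$ has the same moments as this measure up to order $4k$. It depends linearly on $\pi$. By the Remez inequality and duality,
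\[
\|g\|_{L^1}\le C\eta^{d/2}\|g\|_{L^2}\le C^k\eta^{-2k}.
\]
Taylor expansion of $\Gamma$ gives $|\Gamma*g-V|\le C^k\eta^{-2k}(C\eta)^{4k}$ on $E'$. Fixing $\eta$ small, we obtain $\|\Gamma*g\|_{L^2(E)}\ge C_*^{-k}\|g\|_{L^2}$. Finally, impose the linear condition $\int_E\Gamma*g=0$.
\end{proof}

\begin{lemma}\label{R2}
For each $c_0>0$ there are $L$ and $c'>0$ with the following property. Suppose that $B(x_i,\rho_i)$, $1\le i\le k'$, are $L$-separated, that each of them meets both $E_j$ and $F_j$ in measure at least $c_0\rho_i^d$, and that the balls $B(x_i,L\rho_i)$ are $\delta$-good, where $\delta<1$ and $\rho_i^2\delta\ge\sqrt b$. Then $\cR_j\ge c'k'(\log(1/\delta))^{d-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{R1} we may assume that $\delta$ is small. Let $k$ be the largest integer with $C_*^{-k}\ge\sqrt\delta$. Let $g=\sum g_i$, where $g_i$ belongs to the space given by Lemma \ref{multi} for the parts of $E_j$ and $F_j$ in $B(x_i,\rho_i)$. Put $v_i=G_{B(x_i,L\rho_i)}g_i$.

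Rescale so that $B(x_i,\rho_i)=B_1$. By the vanishing moments, $|\Gamma*g_i|\le C_L(C/L)^k\|g_i\|_{L^2}$ in $\overline B_L\setminus B_{L/2}$. Choose $L$ with $C/L\le1/(2C_*)$. The maximum principle and goodness give
\[
\|v_i-\Gamma*g_i\|_{L^2(B_L)}\le C_L\varrho\|g_i\|_{L^2},\qquad\varrho=\delta+(2C_*)^{-k}.
\]
In particular, $v_i$ is a solution of norm at most $C_L\varrho\|g_i\|_{L^2}$ in $B_L\setminus B_{L/2}$. Let $\chi_i\in C_c^\infty(B_{7L/8})$ equal $1$ in $B_{5L/8}$. The distribution $g_i+\dv(A^\e\nabla(\chi_iv_i))$ annihilates constants. By the inequalities of Caccioppoli and Poincar\'e, its value on a function $\varphi$ is at most $C_L\varrho\|g_i\|_{L^2}\|\nabla\varphi\|_{L^2(B_L)}$.

Returning to the original scale and summing over $i$, we get
\[
\Big\|\nabla\Big(Gg-\sum_i\chi_iv_i\Big)\Big\|_{L^2}^2\le C_L\varrho^2\sum_i\rho_i^2\|g_i\|_{L^2}^2 .
\]
For small $\delta$, $\varrho$ is negligible compared with $C_*^{-k}$. Poincar\'e's inequality in each $B(x_i,\rho_i)$ and Lemma \ref{multi} therefore yield
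\[
\sum_i\rho_i^{-2}\inf_z\|Gg-z\|^2_{L^2(E_j\cap B(x_i,\rho_i))}\ge\delta^2\sum_i\rho_i^2\|g_i\|_{L^2}^2 .
\]
Hence $\|Gg\|_{L^2(E_j)}\ge\sqrt b\,\|g\|_{L^2}$.

Let $\bar g$ be obtained by averaging $g$ over each cell, and let $v=G\bar g$. Then $\|v-Gg\|_{L^2}\le Cb\|g\|_{L^2}$, so $g\mapsto\bar g$ is injective on our space. For a cell $q\subset E_j$ there is $y\in\overline{3q}$ with $|u(y)|\ge e^{-j\ell}$. The ball $B(y,b)$ does not meet $F_j$, so $v$ is a solution there, and $\|v-v(y)\|_{L^2(q)}\le Cb\|\nabla v\|_{L^2(5q)}$. Summing over $q$, we see that $\|v\|_{L^2(E_j)}$ exceeds the supremum in \eqref{rank} by at most $Cb\|g\|_{L^2}$. Thus $\bar g$ satisfies \eqref{rank}.
\end{proof}

The balls are supplied by the isoperimetric inequality.

\begin{lemma}\label{iso}
There is $c_1=c_1(d)>0$ with the following property. Let $\nu\ge1$, and let $E,F$ be disjoint subsets of a cube $P$ with $|E|,|F|\ge\mu>0$ and $|P\setminus(E\cup F)|\le c_1\mu/\nu$. Divide $P$ into equal cubes $P'$ of side $\rho\in[\mu^{1/d}/(2\nu),\mu^{1/d}/\nu]$. Then either at least $\nu^d/4$ of the $P'$ meet both $E$ and $F$, or for at least $c\nu^{d-1}$ of them, $3P'$ meets both sets in measure at least $\rho^d/3$.
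\end{lemma}

\begin{proof}
Say that $P'$ has type $E$ if $|E\cap P'|\ge\rho^d/3$, and define type $F$ likewise. At most $Cc_1\nu^{d-1}$ cubes have neither type. Each of $E$ and $F$ meets at least $\nu^d$ cubes. If the first alternative fails, then at least $\nu^d/2$ cubes have type $E$ and at least $\nu^d/2$ do not. By the relative isoperimetric inequality in $P$, at least $c\nu^{d-1}$ cubes not of type $E$ share a face with a cube of type $E$. If $c_1$ is small, half of them have type $F$.
\end{proof}

\begin{lemma}\label{grow}
Suppose that \eqref{ent} holds with $m\ge\ell^{2d}$, and that $\{h\le m/2\}$ and $\{h>m\}$ both have measure at least $\mu$, where $\bar\rho:=\mu^{1/d}/m\ge b^{1/8}$. Let $b^{1/8}\le\delta\le1/e$. Suppose either that $\delta=1/e$, or that all balls centered in $Q$ with radius in $[\bar\rho/\ell,\ell^2\bar\rho]$ are $\delta$-good. Then
\[
|\{m/2<h\le m\}|\ge c\,T\mu\,\frac{\log(1/\delta)}{\ell}.
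\]
\end{lemma}

\begin{proof}
Write $s=\log(1/\delta)$, and suppose that the measure is less than $\eta T\mu s/\ell$ for a small constant $\eta$. The sets $Q\setminus(E_j\cup F_j)$ with $m/2\le j\ell\le m-3\ell$ lie in $\{m/2<h\le m\}$ and overlap at most three times. So at least $m/(6\ell)$ of them have measure at most $18\eta T\mu s/m$. For these $j$ apply Lemma \ref{iso} with $\nu=c_1m/(18\eta Ts)\ge s^{d-1}$, and pass to $L$-separated subfamilies of the circumscribed balls. Lemmas \ref{R1} and \ref{R2} give
\[
\cR_j\ge c\min\big(\nu^d,(s\nu)^{d-1}\big)\ge c\,(m/(\eta T))^{d-1}.
\]
For small $\eta$ this contradicts \eqref{ent}.
\end{proof}

Without any goodness, the last lemma loses the factor $\ell\approx\log m$. This is just enough for unique continuation, because $\sum1/\log m$ diverges over dyadic $m$.

\begin{proof}[\bf Proof of Theorem \ref{T3}, first part]
Fix $y_0$ and $\e$, and let $Q=Q_0$. We show that almost surely, every solution in $B_1$ with $|u|\le1$ and $u\not\equiv0$ in $Q$ satisfies $|Q\cap\{u=0\}|=0$. The assertion then follows by using all rational $y_0$ and $\e$ and the connectedness of $U$.

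Let $n_k=2^{2^k}$ and $b_k=n_k^{-32}$, and let $h_k,\ell_k$ correspond to $b=b_k$. By Theorem \ref{key} and the Borel--Cantelli lemma, almost surely \eqref{ent} holds for all large $k$ and all powers of two $m\in[n_k,n_k^2]$. Put
\[
U_k=\{h_k\le2n_k\},\qquad U_k'=\{h_k\le n_k^2\}.
\]
There is $\mu_*>0$ with $|U_k|\ge\mu_*$ for large $k$. Let $\mu_k=\min(\mu_*,|Q\setminus U_k'|)$. If $\mu_k\ge1/n_k$, apply Lemma \ref{grow} with $\delta=1/e$ to the powers of two $m\in[4n_k,n_k^2]$. There are at least $c\ell_k$ of them. Thus in all cases
\begin{equation}\label{u1}
|U_k'|\ge|U_k|+c\mu_k-C/n_k .
\end{equation}

Next let $N_k$ be the part of $U_k'$ where $h_{k+1}>h_k+4\ell_{k+1}$. If $q$ is a $b_k$-cell with $\overline{3q}\subset Q$, then $\overline{3q}$ contains a point where $h_{k+1}\le h_k|_q$. Corollary \ref{count}, with $b=b_{k+1}$ and $m=2n_{k+1}$, gives
\[
|N_k|\le Cn_{k+1}^db_k^d+Cb_k\le1/n_k .
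\]
Since $U_k'\setminus N_k\subset U_{k+1}$, \eqref{u1} yields $|U_{k+1}|\ge|U_k|+c\mu_k-C/n_k$. Hence $\sum\mu_k<\infty$.

It follows that almost every $x\in Q$ lies in $U_k'\setminus N_k$ for all large $k$. At such a point $h_k(x)\le C(x)+C\ell_k$, so $M(x,Cb_k)\ge c(x)b_k^C$. On the other hand, at a density point $x$ of $\{u=0\}$, local boundedness gives $M(x,r)\le o(1)M(x,2r)$ as $r\to0$, so $M(x,r)$ decays faster than any power of $r$. Therefore $|Q\cap\{u=0\}|=0$.
\end{proof}

\section{\bf Doubling conditions at all scales}

In this section we assume \eqref{hol}. Our goal is Theorem \ref{dbl} below. We first show that a solution cannot be large only on a very small set.

\begin{lemma}\label{tent}
Let $Q=Q_0$ and $n^{-C}\le b\le n^{-3}$, with $n$ large, and suppose that \eqref{ent} holds with $m=4n$. If $\sup_{Q_0/2}|u|\ge e^{-n}$, then $|\{h\le4n\}|\ge\frac12\ell^{-2d^2}$.
\end{lemma}

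\begin{proof}
Suppose not, and let $s=\ell^{-2d}$. By the maximum principle there are $c/s$ cubes $P$ of side $s$, with disjoint triples contained in $Q_0$, at whose centers $|u|\ge e^{-n}$. Starting at the center of $P$, move by steps of length at most $s/(8n)$ as long as $|u|$ can be doubled by such a step. After fewer than $2n$ steps we reach a point $y$ with $M(y,s/(8n))\le2|u(y)|$. By the H\"older estimate, $|u|\ge e^{-n}/2$ in $B(y,cs/n)$.

Thus $\mu_j=|E_j\cap P|$ lies between $c(s/n)^d$ and $|P|/2$ for $2n\le j\ell\le4n$. Consequently $\mu_{j+3}\le(1+C\ell^2/n)\mu_j$ for at least $n/\ell$ indices with $2n\le j\ell\le4n-3\ell$. For each of them, Lemma \ref{iso} with $\nu=cn/\ell^2$ gives $c\nu^{d-1}$ $L$-separated balls meeting $E_j$ and $F_j$, whose $L$-fold dilates lie in $3P$. Adding over $P$ and $j$ and using Lemma \ref{R1}, we obtain
\[
\sum_{j\le4n/\ell}\cR_j\ge\frac cs\cdot\frac n\ell\Big(\frac n{\ell^2}\Big)^{d-1}=c\,\ell\,n^d,
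\]
which contradicts \eqref{ent}.
\end{proof}

\begin{lemma}\label{core}
Let $0<\tau<1$ and $p\ge1$. There is $r_*>0$ such that the following holds for large $n$ and $n^{-p}\le\e\le n$, where \eqref{stat} is assumed if $\e<1/n$. Outside an event of probability $\exp(-n^c)$, every solution with $M(0,1)=1$ and $D(0,1/\Lambda)\le n$ satisfies
\[
M(x,n^{-p})\ge\exp(-n^{1+\tau})\quad\text{for }|x|\le r_* .
\]
\end{lemma}

\begin{proof}
Let $\tau_1=\tau/6$, $b\approx n^{-8(p+3)}$ and $m_i=2^{-i}n^{1+\tau}$. We use $Q_0$ and a smaller cube $Q_1$, to be chosen, and we take $r_*=r_{Q_1}/2$. By Theorem \ref{key} we may assume that \eqref{ent} holds for both cubes, for $m=4n$ and for all $m=m_i\ge4n$.

Call a pair $(\mu,m)$ \emph{resonant} if $\e n^{-\tau_1}\le\mu^{1/d}/m\le\e n^{\tau_1}$. For a nonresonant pair, the balls in Lemma \ref{grow} have radius either less than $\e n^{-\tau_1/2}$ or greater than $\e n^{\tau_1/2}$. The second case occurs only if $\e<1/n$. By \eqref{hol} and Lemma \ref{hom} we may assume that all these balls are $n^{-c}$-good. As $\ell\le C\log n$, Lemma \ref{grow} gives for nonresonant pairs
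\begin{equation}\label{g2}
|Q\cap\{m/2<h\le m\}|\ge cT\mu,
\end{equation}
where $c$ depends on $\tau$ and $p$ but not on $Q$.

Suppose that the conclusion fails, and let $\mu_i=|Q_1\cap\{h>m_i\}|$. Then $\mu_0\ge cn^{-pd}$. As long as $\mu_{i+1}\le|Q_1|/2$, \eqref{g2} gives $\mu_{i+1}\ge cT\mu_i$ unless $(\mu_i,m_i)$ is resonant. Choose $Q_1$ so small, that is, $T$ so large, that this can happen at most $\tau_1\log_2n+C$ times. Since $\mu_i^{1/d}/m_i$ at least doubles at each step, there are at most $2\tau_1\log_2n+1$ resonant steps. Hence $\mu_{i_1}>|Q_1|/2$ for some $i_1\le3\tau_1\log_2n+C$.

Now consider the indices $i\ge i_1$ with $m_{i+1}\ge4n$. There are at least $3\tau_1\log_2n-C$ of them. Let $\mu_i'=|Q_0\cap\{h\le m_i\}|$. By Lemma \ref{tent}, $\frac12\ell^{-2d^2}\le\mu'_{i+1}\le1$. Apply \eqref{g2} in $Q_0$ with $m=m_i$ and $\mu=|Q_1|\mu'_{i+1}/2$. At most $2\tau_1\log_2n+C\log\ell$ of these pairs are resonant. For the others $\mu_i'\ge(1+c)\mu'_{i+1}$, which can happen at most $C\log\ell$ times. For large $n$ this is a contradiction.
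\end{proof}

\begin{thm}\label{dbl}
Assume \eqref{stat} and \eqref{hol}. Let $0<\tau<1$, $n\ge2$ and $0<\e\le4$. Outside an event of probability $C\exp(-n^c)$, every bounded solution in $B_1$ with $D(0,1/\Lambda)\le n$ satisfies
\[
D(0,r)\le Cn^{1+\tau}\quad\text{for }0<r\le1/\Lambda .
\]
For a certain constant $p$, the event is the same for all $\e\le n^{-p}$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. Choose $p$ with $\gamma(p-1)>3$, and let $t\in[n,n+1)$ belong to $\mathbb{N}+\frac12$. By Lemma \ref{hom} and a union bound over dyadic scales, outside an event of probability $C\exp(-n)$, all balls $B(y,|y|/t)$ with $|y|\ge\e n^p/(2\Lambda)$ are $t^{-3}$-good with matrix $\widehat A$. This event does not depend on $\e$. If $\e<n^{-p}$, Lemma \ref{mon} gives $D(0,r)\le2C_1n$ for $\e n^p/\Lambda\le r\le1/\Lambda$. After rescaling, it therefore suffices to treat $\e\ge n^{-p}$, with $n'=2C_1n$ in place of $n$.

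Apply Lemma \ref{core} with $n'$ and a large exponent $p'>p$. With $r'=(n')^{-p'}$ it gives $D(0,r)\le Cn^{1+\tau}$ for $r'\le r\le1/\Lambda$. If $p'$ is large, then by \eqref{hol} all balls contained in $B(0,\Lambda r')$ are $n^{-7}$-good with matrix $A^\e(0)$. Lemma \ref{mon} now covers $r<r'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We may assume $\tau<1$. Take $y_0=0$ and $\theta=(16\sqrt d\Lambda^2)^{-1}$. Let $\cX$ be the least integer $n_0\ge2$ such that the conclusion of Theorem \ref{dbl} holds for all integers $n\ge n_0$ and all $\e\le4$ that are powers of $2$. For each $n$ this involves $O(\log n)$ events, so $\PP(\cX>t)\le C\exp(-t^c)$.

Given $\e\le1$, choose $\vartheta\in(\frac14,\frac12]$ such that $\e/\vartheta$ is a power of $2$, and let $u(x)=u_\e(\vartheta x)$. By \eqref{hyp} and local boundedness,
\begin{equation}\label{start}
M(0,1)\le C\sqrt N\,M(0,\Lambda^{-2}).
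\end{equation}
Hence $D(0,r)\le C(\cX+\log N)^{1+\tau}$ for $r\le1/\Lambda$. It remains to note that
\[
\fint_{B_{2r}}u^2\le e^{2D(0,r/2)}M(0,r/2)^2\le Ce^{2D(0,r/2)}\fint_{B_r}u^2.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}, second part]
Fix $y_0$ and $\e$, take $\tau=1/2$, and let $p$ be large in terms of the H\"older exponent of $A$. Almost surely the conclusion of Lemma \ref{core} holds for all large integers $n$. By the first part of the theorem, a nonzero bounded solution in $B_1$ has $D(0,1/\Lambda)\le n$ for large $n$. So $D(x,n^{-p})\le n^2$ for $|x|\le r_*$. Lemma \ref{mon}, with $H=A^\e(x)$, bounds $D(x,r)$ for all smaller $r$, and $u$ vanishes to finite order at $x$. Now use all rational $y_0$ and $\e$.
\end{proof}

\section{\bf Measure estimates of nodal sets}

We now work under the assumptions of Theorem \ref{T1}, so that $A$ is Lipschitz. Let $Z=\{u=0\}$ and $R=1/\e$. For a cube $P$ with center $x_P$ and side $\rho_P$, put $r_P=2\sqrt d\rho_P$, $B_P=B(x_P,r_P)$, and
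\[
D(P)=D(x_P,r_P)+D(x_P,\Lambda r_P),\qquad\cV(P)=\rho_P^{1-d}\,\mathcal{H}^{d-1}(Z\cap P).
\]
Let $P_0$ be the cube centered at $0$ with $\Lambda^2B_{P_0}=B_1$. We shall prove the following.

\begin{thm}\label{nodal}
Let $\tau>0$, $n\ge2$ and $\e>0$. Outside an event whose probability is at most $C_q(n+R)^{-q}$ for every $q\ge1$, every solution in $B_1$ with $D(P_0)\le n$ satisfies $\cV(P_0)\le Cn^{1+\tau}$.
\end{thm}

Below the scale $\e$ we use Logunov's polynomial bound \cite{Lo}, extended to Lipschitz coefficients in \cite[Theorem 1.1]{GR}. Together with \cite{GL}, it states that for some $C_2$,
\begin{equation}\label{small}
\cV(P)\le C(1+D(P))^{C_2}\quad\text{if }\rho_P\le\e .
\end{equation}
Call $P$ \emph{$\zeta$-flat} for $u$ if $\sup_{B_P}|u-l|\le\zeta\sup_{B_P}|u|$ for some affine function $l$. We begin with harmonic functions.

\begin{lemma}\label{harm}
Let $\zeta>0$. There are $C,q_0\ge1$ and $c_2\in(0,1/2)$ with the following property. Let $w\not\equiv0$ be $\widehat A$-harmonic in $\frac14\Lambda^2B_P$, with $\sup|w|\le e^k\sup_{B_P}|w|$ and $k\ge1$. Then
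\begin{equation}\label{h0}
\fint_P\log\frac{\sup|w|}{|w|}\le Ck .
\end{equation}
Moreover, if $P$ is divided into $\Theta^d$ equal cubes $P'$, with $\Theta\ge C$, then the indices of $w$ satisfy
\begin{align}
\sum_{P'}D(P')&\le Ck\,\Theta^{d-1}\log\Theta,\label{h1}\\
\sum_{P'\text{ not $\zeta$-flat}}(1+D(P'))^{q_0}&\le Ck^{q_0}\,\Theta^{d-1-2c_2}.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Let $B_P=B_1$. Since $\Lambda$ is large, $w$ extends holomorphically to the polydisc $\{|z_j|<4\}$, where it is bounded by $C\sup|w|$. Let $\varphi=\log(|w|/(C\sup|w|))\le0$. For a subharmonic function $\phi\le0$ in the disc $\{|z|<3\}$, $I=[-1,1]$ and $s\le1/2$, the Riesz representation gives
\[
\int_I|\phi|\le C\inf_I|\phi|,\qquad\int_I\Big(\sup_{|t|\le s}\phi(x+t)-\phi(x)\Big)dx\le Cs\log(1/s)\inf_I|\phi| .
\]
The first inequality, used in each variable in turn, gives $\int_{I^d}|\varphi|\le Ck$, and so \eqref{h0}. Let $\varphi_j(z)$ be the supremum of $\varphi(z+t)$ over $t\in[-s,s]^j\times\{0\}$. It is plurisubharmonic, and $\varphi\le\varphi_j\le0$. The second inequality, applied to $\varphi_{j-1}$ in the variable $z_j$ for each $j$, gives $\int_{I^d}(\varphi_d-\varphi)\le Cks\log(1/s)$. For $s=C/\Theta$ we have $D(P')\le\varphi_d-\varphi$ on $P'$. This proves \eqref{h1}.

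For \eqref{h2}, change variables so that $\widehat A=I$. For a cube $S$ in the new variables, let $\widetilde D(S)$ be the supremum of $\log_2(M(x,2r)/M(x,r))$ over $x\in S$ and $r<\operatorname{diam}S$. By \cite[Theorem 5.1]{Lo} (see also \cite[Theorem 4.1]{GR}), there are an integer $J$ and $N_0,c>0$ such that fewer than $\frac12J^{d-1}$ of the $J^d$ equal subcubes of $S$ have index greater than $\max(\widetilde D(S)/(1+c),N_0)$.

Start from a cube of comparable size containing the image of $P$; its index is at most $Ck$. Let $N_0\le k'\le Ck$. Along the ancestors of a cube of index greater than $k'$, the index drops by the factor $1+c$ at most $i_0=C\log(Ck/k')$ times. So the number of such cubes in generation $j$ is at most
\begin{equation}\label{h3}
\sum_{i\le i_0}\binom ji J^{di}\big(\tfrac12J^{d-1}\big)^{j-i}\le(4J)^{i_0}\big(\tfrac34J^{d-1}\big)^j .
\end{equation}

Call a cube $S$ of side $s$ \emph{regular} if $s^2\sup_{3S}|\nabla^2w|<\inf_S(|w|+s|\nabla w|)$. Subcubes of a regular cube are regular. For cubes of index at most $N_0$ we use the compactness argument of \cite{HL} and \cite[Lemma 4.3]{LS}. The set $\{w=|\nabla w|=0\}$ is analytic of dimension at most $d-2$. So for some $j$ it meets at most $\frac12J^{(d-1)j}$ closed subcubes of $S$ of generation $j$, and the remaining ones consist of regular cubes of some later generation. This last property persists, for the same cubes, under small $C^2$ perturbations of $w$. Normalized harmonic functions of index at most $N_0$ form a compact family, so both generations can be bounded uniformly. By iteration, a cube of index at most $N_0$ has at most $CJ^{(d-1-c)j}$ nonregular subcubes of generation $j$. With \eqref{h3}, the initial cube has at most $Ck^CJ^{(d-1-c)j}$ of them.

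Finally, let $S$ be a cube of side comparable to $C\rho_{P'}/\zeta$ that contains the center of $P'$. Then $D(P')\le C(1+\widetilde D(S))$, and by Taylor's formula $P'$ is $\zeta$-flat if $S$ is regular. Summing over dyadic $k'$, with $q_0$ large, gives \eqref{h2}.
\end{proof}

In a flat cube the nodal set is close to a Lipschitz graph, and such a graph cannot meet many of the places where homogenization fails.

\begin{lemma}\label{flat}
There is $\zeta>0$ such that the following holds for each $\eta\in(0,1)$ and large $R$. Outside an event whose probability is at most $C_qR^{-q}$ for every $q$, if $P\subset P_0$ is $2\zeta$-flat for a nonzero solution, then $\cV(P')\le C$ for all cubes $P'\subset P$ of side at least $\e R^\eta$.
\end{lemma}

\begin{proof}
Rescale by $R$, so that $\e=1$. Let $s_0$ be a large power of $2$. Let $s(x)$ be the least power of two $s\ge s_0$ such that $B(x,r)$ is $r^{-\gamma}$-good with matrix $\widehat A$ for all $r\in[s,R]$. By Lemma \ref{hom} we may assume that $s(x)\le(\log R)^{9/10}$ in $B_R$.

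Let $x\in Z\cap P$. Normalize $u$ so that the affine function in the definition of flatness has a unit gradient $e$; then $\sup_{B_P}|u|\le4r_P$. We use the excess decay argument of \cite{AL,AS}. Let $l_r$ be a best uniform affine approximation of $u$ in $B(x,r)$, and let $r\mathcal{E}(r)$ be the error. For $s(x)\le r\le r_P/2$ and a small constant $\vartheta$, Lemma \ref{app} gives
\[
\mathcal{E}(\vartheta r)\le\tfrac12\mathcal{E}(r)+Cr^{-c}\big(\mathcal{E}(r)+|\nabla l_r|\big),\qquad|\nabla l_{\vartheta r}-\nabla l_r|\le C\mathcal{E}(r).
\]
By iteration, $\mathcal{E}(r)+|\nabla l_r-e|\le C(\zeta+s_0^{-c})$. For $\zeta$ small and $s_0$ large we conclude that
\begin{equation}\label{f1}
\sup_{y\in B(x,r)}|u(y)-e\cdot(y-x)|\le r/10\quad\text{for }s(x)\le r\le r_P/2 .
\end{equation}

Let $Z_s=\{x\in Z\cap P':s(x)=s\}$. Estimate \eqref{f1} has two consequences. First, $|e\cdot(x-y)|\le\frac1{10}\max(s,|x-y|)$ for $x,y\in Z_s$. So $Z_s$ lies within distance $s$ of the graph of a $1$-Lipschitz function over the projection of $P'$ onto $e^\perp$. Second, $M(x,Cs)\le CM(x,s)$ for $x\in Z_s$. Chains of $Cs$ three-ball inequalities at the unit scale \cite{GL} then bound by $e^{Cs}$ the index of each unit cube meeting $B(x,ds)$. By \eqref{small},
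\begin{equation}\label{f2}
\mathcal{H}^{d-1}(Z\cap B(x,ds))\le2^{C_3s}\quad\text{for }x\in Z_s,
\end{equation}
where $C_3$ is an integer independent of $s_0$. In particular $\mathcal{H}^{d-1}(Z_{s_0})\le C\rho_{P'}^{d-1}$.

For $s>s_0$ we use a lattice animal bound, in the spirit of \cite{CGGK}. Call a dyadic cube of side $s$ \emph{bad} if it contains the center of a ball of radius $r\in[s/2,s]$ that is not $r^{-\gamma}$-good with matrix $\widehat A$. The bad cubes cover $Z_s$. A cube is bad with probability $p_s\le C\exp(-s^{5/4})$, and these events split into a bounded number of independent families. Let $S=2^{(C_3+1)s}$, and let $Y$ be the number of bad cubes in a given union of $k$ dyadic cubes of side $S$. By H\"older's inequality,
\[
\mathbb{E}\,e^Y\le\exp(CkS^dp_s)\le e^k
\]
if $s_0$ is large. At most $R^dC^k$ connected unions of $k$ such cubes meet $B_R$. Hence, outside an event of probability $C\exp(-R^{\eta/2})$, we have $Y\le Ck$ for all of them with $k\ge R^{\eta/2}$, and for all $s\le(\log R)^{9/10}$.

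The cubes of side $S$ that meet the $s$-neighborhood of our graph form a connected family. Their number is comparable to $(\rho_{P'}/S)^{d-1}$, and it exceeds $R^{\eta/2}$ since $S=R^{o(1)}$. By \eqref{f2}, $\mathcal{H}^{d-1}(Z_s)\le C2^{-s}\rho_{P'}^{d-1}$. Sum over $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nodal}]
We may assume that $n$ is large, that $M(0,1)=1$, and, by \eqref{small}, that $R\ge1$. Take $\zeta$ from Lemma \ref{flat} and then $q_0,c_2$ from Lemma \ref{harm}. Fix $\eta>0$ so small that $\eta(1+2C_2+c_2)\le c_2/2$, and then a large exponent $p$. None of these depends on $\tau$. All events discarded below have the required probability.

\medskip\noindent{\bf Step 1. A crude bound.}
For $x\in P_0$ we have $D(x,1/(2\Lambda))\le n$. Apply Theorem \ref{dbl}, with $n+R^\eta$ in place of $n$, at the centers of the largest dyadic subcubes of $P_0$ of side at most $\e$. By \eqref{small},
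\begin{equation}\label{crude}
\cV(P)\le C(1+R\rho_P)(n+R^\eta)^{2C_2}
\end{equation}
for $P=P_0$ and for all dyadic subcubes $P$ with $\rho_P\ge\e$.

In Steps 2 and 3 we assume $R\ge n^p$ and consider only dyadic subcubes of $P_0$ of side at least $\e R^\eta$. By Lemma \ref{hom} we may assume that all balls in $B_1$ of radius at least $\e R^{\eta/2}$ are $\delta$-good with matrix $\widehat A$, where $\delta=R^{-\gamma\eta/2}$. Since $p$ is large, Lemma \ref{mon} applies with $t\le Cn$ and gives
\begin{equation}\label{apr}
D(P)\le Cn,\qquad m_P:=-\log M(x_P,r_P)\le Cn\log(1/\rho_P).
\end{equation}

\medskip\noindent{\bf Step 2. Cubes of high index.}
Let $k=c_*\log R$, where $c_*>0$ is any sufficiently small constant, and call $P$ \emph{high} if $D(P)>k$. We claim that the number $H(\rho)$ of high cubes of side $\rho$ satisfies
\begin{equation}\label{high}
H(\rho)\le C\Big(\frac{n\log(1/\rho)}{\log R}\Big)^d .
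\end{equation}
By \eqref{apr} we may assume $Cn\ge k$, and then also that $\rho$ is less than any given constant. Take $Q=Q_0$, $b\in(\e^6/2,\e^6]$ and $m=Cn\log(1/\rho)$ with $C$ large. Then $\ell\approx\log R$, and by Theorem \ref{key} we may assume \eqref{ent}.

Let $P$ be high, let $J$ be a large integer, and put $r_1=\Lambda^Jr_P$. By Lemma \ref{mon}, $D(x_P,\Lambda^ir_P)\ge ck$ for $1\le i\le J$. So there is $y_1\in\overline B(x_P,r_1)$ with $-\log|u(y_1)|\le m_P-cJk$. If $M(y_i,r_1/i^2)>e^k|u(y_i)|$, choose $y_{i+1}\in B(y_i,r_1/i^2)$ with $|u(y_{i+1})|>e^k|u(y_i)|$. The process stops at some $i\le m$. With $y=y_i\in B(x_P,3r_1)$ and $s=r_1/i^2$ we have $M(y,s)\le e^k|u(y)|$. If $c_*$ is small, Lemma \ref{app} and \eqref{h0} show that $|u|\ge e^{-Ck}|u(y)|$ on three quarters of $B(y,cs)$. Thus, for large $J$, the median of $\min(h,m_P)$ is at most $m_P-ck(i+J)$ on $B(y,cs)$, while it equals $m_P$ on $B(x_P,r_P/2)$.

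Join these two balls by the chain
\[
B(x_P,r_P/2),\quad B(y,r_1),\quad B(y,\Lambda^{-J}r_1),\quad B(y,\Lambda^{-2J}r_1),\quad\dots,\quad B(y,cs),
\]
which has at most $3+2i/J$ steps. In one of the steps the median drops by at least $ckJ/3$. Fix $J$ so large that this exceeds $4\ell$. We have then found an index $j\le m/\ell$ and a ball centered at $y$, of radius between $cs$ and $4r_1$, in which both $E_j$ and $F_j$ have density at least $c\Lambda^{-Jd}$. Note that $cs\ge\e R^{\eta/2}$. For a fixed fraction of the high cubes these balls are $L$-separated. Lemma \ref{R2} gives $\sum_j\cR_j\ge cH(\rho)\ell^{d-1}$, and \eqref{high} follows from \eqref{ent}.

\medskip\noindent{\bf Step 3. The case $R\ge n^p$.}
Let $\Theta$ be a large power of $2$, and consider the generations of cubes of sides $\rho_i=\Theta^{-i}\rho_{P_0}$. Suppose that $P$ is not high, and let $w$ be given by Lemma \ref{app} for $\Lambda^2B_P$. For each child $P'$ of $P$ we have $\sup_{B_{P'}}|w|\ge\Theta^{-Ck}\sup_{B_P}|w|$. If $c_*$ is small in terms of $\Theta$, it follows that $|u-w|\le R^{-c}\sup_{B_{P'}}|w|$ in $\frac14\Lambda^2B_P$. So the indices of $u$ and $w$ on $P'$ differ by at most $1/2$, and $P'$ is $2\zeta$-flat for $u$ if it is $\zeta$-flat for $w$.

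Call $P_0$ \emph{active}, and call a child of an active cube active if it is not $2\zeta$-flat for $u$. Let $\Phi_i$ be the sum of $(1+D(P))^{q_0}$ over the active cubes of generation $i$. Use \eqref{h2} for the parents that are not high, and \eqref{apr} and \eqref{high} for the others. For $\Theta$ large this gives $\Phi_{i+1}\le\Theta^{d-1-c_2}\Phi_i+Cn^{q_0+d}$. Hence
\begin{equation}\label{act}
\rho_i^{d-1}\,\#\{\text{active cubes of generation }i\}\le Cn^{q_0+d}\rho_i^{c_2}.
\end{equation}

Let $i_1$ be the first generation with $n^{q_0+d}\rho_i^{c_2}\le1$, and let $i_2>i_1$ be the last with $\rho_i\ge\e R^\eta$. Put
\[
\Sigma_i=\rho_i^{d-1}\sum\min(D(P),k),
\]
where the sum runs over the cubes of generation $i$ that meet $Z$. These cubes have $D(P)\ge1$. By \eqref{h1},
\[
\Sigma_{i+1}\le C_4(\log\Theta)\,\Sigma_i+\Theta k\rho_i^{d-1}H(\rho_i),
\]
with $C_4$ independent of $\Theta$ and $\tau$. Since $H(\rho)\le\rho^{-d}$, we have $\rho^{d-1}H(\rho)\le H(\rho)^{1/d}$. By \eqref{high}, the last term is therefore at most $Cn\log n$ for $i\le i_1$. Also $\Sigma_0\le n$ and $i_1\le1+c_2^{-1}(q_0+d)\log n/\log\Theta$. If $\Theta$ is large in terms of $\tau$, we obtain $\Sigma_{i_1}\le Cn^{1+\tau}$.

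The set $Z\cap P_0$ is covered by three families of cubes.
\begin{itemize}
\item The inactive cubes of generation $i_1$ that meet $Z$. Each lies in a $2\zeta$-flat cube, so by Lemma \ref{flat} they contribute at most $C\Sigma_{i_1}$ to $\mathcal{H}^{d-1}(Z\cap P_0)$.
\item The $2\zeta$-flat children of the active cubes of generations $i_1,\dots,i_2-1$. By Lemma \ref{flat} and \eqref{act} they contribute at most $C$.
\item The active cubes of generation $i_2$. By \eqref{crude}, \eqref{act} and the choice of $\eta$, they contribute at most $Cn^{q_0+d}R^{-c_2/2}\le C$.
\end{itemize}
This proves the theorem for $R\ge n^p$.

\medskip\noindent{\bf Step 4. The case $R<n^p$.}
Step 3 with $\tau=1$, together with \eqref{crude} and \eqref{small}, proves the theorem for all $\e$ with $n^{p_1}$ in place of $n^{1+\tau}$, where $p_1\ge2$ does not depend on $\tau$. Let $\tau'=\min(\tau,1)/(p_1+2)$, $p_2=2d+2p_1$ and $m=n^{1+2\tau'}$. Consider the dyadic subcubes $P$ of $P_0$ of side at least $n^{-p_2}$. Apply the polynomial bound to each of them, and Theorem \ref{dbl} at each center. By a union bound we may assume that for all these cubes
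\[
M(x_P,r_P)\ge e^{-m/2},\qquad\cV(P)\le Cn^{2p_1},\qquad\text{and}\quad\cV(P)\le Cn^{\tau'p_1}\ \text{ if }D(P)\le n^{\tau'}.
\]
Take $Q=Q_0$ and $b\approx n^{-p-p_2-2}$. By Theorem \ref{key} and Corollary \ref{count}, at most $Cm^d$ cubes of each size have $D(P)>n^{\tau'}$. So among the maximal cubes with $D(P)\le n^{\tau'}$, at most $C\min(\rho^{-d},m^d)$ have side $\rho$. The rest of $P_0$ consists of at most $Cm^d$ cubes of the smallest size. Summing over dyadic $\rho$, we obtain
\[
\cV(P_0)\le Cn^{\tau'p_1}\sum_\rho\rho^{d-1}\min(\rho^{-d},m^d)+Cm^dn^{2p_1-p_2}\le Cn^{\tau'p_1}m\le Cn^{1+\tau}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $y_0=0$. Let $\cX$ be the least integer $n_0\ge2$ such that the conclusion of Theorem \ref{nodal} holds for all integers $n\ge n_0$ and all $\e=2^{-i}$ with $i\ge-2$. Then for every $q>2$ and $t\ge3$,
\[
\PP(\cX>t)\le C_q\sum_{n\ge t-1}\ \sum_{i\ge-2}(n+2^i)^{-q}\le C_qt^{2-q}.
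\]
Define $\theta$, $\vartheta$ and $u(x)=u_\e(\vartheta x)$ as in the proof of Theorem \ref{T2}. By \eqref{start}, $D(P_0)\le\log N+C$. Since $B_\theta\subset\vartheta P_0$, Theorem \ref{nodal} gives \eqref{nod}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.

\bibitem{AKS} S. Armstrong, T. Kuusi and C. Smart, \emph{Optimal unique continuation for periodic elliptic equations on large scales}, arXiv:2107.14248.

\bibitem{AS} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem{AL} M. Avellaneda and F. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973).

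\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. Griffin and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. \textbf{3} (1993).

\bibitem{DS} J. Ding and C. Smart, \emph{Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice}, Invent. Math. \textbf{219} (2020).

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. \textbf{93} (1988).

\bibitem{GL} N. Garofalo and F. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986).

\bibitem{GR} B. Georgiev and G. Roy-Fortin, \emph{Polynomial upper bound on interior Steklov nodal sets}, J. Spectr. Theory \textbf{9} (2019); arXiv:1704.04484.

\bibitem{HL} Q. Han and F. Lin, \emph{On the geometric measure of nodal sets of solutions}, J. Partial Differential Equations \textbf{7} (1994).

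\bibitem{Je} C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.

\bibitem{KZZ} C. Kenig, J. Zhu and J. Zhuge, \emph{Doubling inequalities and nodal sets in periodic elliptic homogenization}, Comm. Partial Differential Equations \textbf{47} (2022); arXiv:2101.04841.

\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. \textbf{4} (1997).

\bibitem{Lin} F. Lin, \emph{Nodal sets of solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. \textbf{44} (1991).

\bibitem{LS} F. Lin and Z. Shen, \emph{Nodal sets and doubling conditions in elliptic homogenization}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019); arXiv:1805.09475.

\bibitem{LSW} W. Littman, G. Stampacchia and H. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963).

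\bibitem{Lo} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. \textbf{187} (2018).

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974).

\bibitem{OA} OpenAI, \emph{Power-law violations of Yau's nodal upper bound}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. \textbf{11} (1963).

\end{thebibliography}

\end{document}
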